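\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem*{conj}{Conjecture}
\newtheorem*{theorem}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\bbH}{\mathbb{H}}
\newcommand{\bbD}{\mathbb{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\wh}{\widehat}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title[Stability of the Capillary Blaschke--Santal\'o Inequality]{Optimal Stability of the Capillary Blaschke--Santal\'o Inequality}
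\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a quantitative capillary Blaschke--Santal\'o inequality for all convex bodies in a half-space and all $\theta\in(0,\frac\pi2]$, with no symmetry assumption. The deficit of the volume product controls $\cos\theta$ times the squared Fraenkel asymmetry, and both the exponent and the order in $\theta$ are optimal. For capillary hypersurfaces we also determine, in every dimension, the optimal rate of uniform convergence to a spherical cap.
\end{abstract}
\maketitle

\section{Introduction}
Let $n\geq2$. We write points of $\R^n$ as $x=(x',x_n)$, denote the last coordinate vector by $E_n$, and set $\bbH=\{x_n\geq0\}$. Vectors of $\partial\bbH=\R^{n-1}$ are called horizontal. For a convex body $K$, that is, a compact convex set with interior points, $|K|$ is the volume and $h_K$ is the support function.

A smooth compact hypersurface $\Sigma\subset\bbH$ with $\Sigma\cap\partial\bbH=\partial\Sigma$ is $\theta$-capillary if its outer normal makes the angle $\theta$ with $E_n$ along $\partial\Sigma$. It is strictly convex if its principal curvatures are positive and it bounds, together with $\partial\bbH$, a convex body $\wh\Sigma$. Its Gauss map is then a diffeomorphism onto $\bbS_\theta=\{u\in\bbS^{n-1}:u_n\geq\cos\theta\}$; see \cite[Lem. 2.2]{MWWX25}. The model is the spherical cap $\cC_\theta=\bbS_\theta-\cos\theta\,E_n$, whose support function on $\bbS_\theta$ is $\ell(u)=1-\cos\theta\,u_n$.

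Mei, Wang and Weng \cite{MWW25} introduced the \emph{capillary polar body}. Their definition makes sense for any convex body $K\subset\bbH$:
\[
K^*=\{\lambda(u-\cos\theta\,E_n):\ u\in\bbS_\theta,\ \lambda\geq0,\ \lambda h_K(u)\leq\ell(u)\}.
\]
With $\sigma$ the spherical Lebesgue measure, for horizontal $z$ we have
\[
|(K-z)^*|=\frac1n\int_{\bbS_\theta}\frac{\ell^{n+1}(u)}{(h_K(u)-\ip zu)_+^n}\,d\sigma(u)\in(0,\infty].
\]
This is a convex function of $z$. If $K$ is \emph{even}, meaning invariant under $x\mapsto(-x',x_n)$, it is smallest at $z=0$. If $K=\wh\Sigma$ and $\theta<\frac\pi2$, it has a unique minimizer, the \emph{capillary Santal\'o point} \cite{MWW25}. The following problem from \cite{MWW25} is quoted in the form considered in \cite{CHI25}.

\begin{conj}
If $\theta\in(0,\frac\pi2)$ and $\Sigma$ is an even, strictly convex capillary hypersurface, then $|\wh\Sigma|\,|\wh\Sigma^*|\leq|\wh{\cC_\theta}|^2$, with equality only for the dilates of $\cC_\theta$.
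\end{conj}

A non-sharp bound was obtained in \cite{MWW25}. Cabezas-Moreno, Hu and Ivaki \cite{CHI25} proved the conjecture for unconditional hypersurfaces. They also showed that the product is unbounded when $\theta>\frac\pi2$, so $(0,\frac\pi2]$ is the full range of interest.

The classical Blaschke--Santal\'o inequality says that $|L||L^\circ|\leq|B^k|^2$ for every convex body $L\subset\R^k$ with centroid at the origin, where $L^\circ$ is the usual polar body and $B^k$ is the unit ball. Equality holds only for ellipsoids \cite{Pet85,MP90}. Its stability was proved by B\"or\"oczky \cite{Bor10}, and B\"or\"oczky, Patsalos and Saroglou \cite{BPS26} found the optimal order in the symmetric difference metric for origin-symmetric bodies. For the capillary isoperimetric inequality, a sharp quantitative form is due to Pascale and Pozzetta \cite{PP24}.

In this paper we remove all symmetry from the capillary inequality and add an optimal remainder. Define the deficit
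\[
\delta(K)=1-|\wh{\cC_\theta}|^{-2}\,|K|\inf_{z\in\partial\bbH}|(K-z)^*|.
\]
Let $G$ be the group of matrices $\diag(A,\tau)$ with $A\in GL(n-1)$ and $\tau>0$. The Fraenkel asymmetry and its affine version are
\[
\cA(K)=\inf_{\substack{\lambda>0\\ z\in\partial\bbH}}\frac{|K\triangle(\lambda\wh{\cC_\theta}+z)|}{|K|},\qquad
\cA_G(K)=\inf_{\substack{T\in G\\ z\in\partial\bbH}}\frac{|K\triangle(T\wh{\cC_\theta}+z)|}{|K|}.
\]
Note that $\cA_G\leq\cA\leq1$.

\begin{thm}\label{thm1}
There is $c_n>0$, depending only on $n$, such that for every $\theta\in(0,\frac\pi2]$ and every convex body $K\subset\bbH$,
\[
\delta(K)\geq c_n\left(\cos\theta\,\cA(K)^2+\cA_G(K)^2\right).
\]
\end{thm}

Since $\cA$ vanishes only on caps, we obtain the conjecture without its evenness assumption.

\begin{cor}
Let $\theta\in(0,\frac\pi2)$, and let $\Sigma$ be a strictly convex capillary hypersurface with capillary Santal\'o point at the origin. Then $|\wh\Sigma|\,|\wh\Sigma^*|\leq|\wh{\cC_\theta}|^2$, and equality holds exactly for the dilates of $\cC_\theta$.
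\end{cor}

Theorem \ref{thm1}, applied to the upper half of an unconditional body, also contains the inequality for non-capillary bodies in \cite[Thm. 1.1]{CHI25}.

For capillary hypersurfaces the deficit controls a uniform distance as well. Let $d(\Sigma)$ be the infimum of all $\eta\geq0$ such that $\lambda\wh{\cC_\theta}\subset\wh\Sigma-z\subset e^\eta\lambda\wh{\cC_\theta}$ for some $\lambda>0$ and $z\in\partial\bbH$. For $s\in(0,1]$ put
\[
\Theta_2(s)=s^2,\qquad\Theta_3(s)=\frac{s^2}{\log(e/s)},\qquad\Theta_n(s)=s^{\frac{n+1}2}\quad(n\geq4),
\]
and let $\Theta_n(0)=0$. These are the rates found by Fuglede \cite{Fug89} for the isoperimetric inequality.

\begin{thm}\label{thm2}
There is $c_n>0$ such that for every $\theta\in(0,\frac\pi2)$ and every strictly convex $\theta$-capillary hypersurface $\Sigma$,
\[
\delta(\wh\Sigma)\geq c_n\cos\theta\;\Theta_n(\min\{d(\Sigma),1\}).
\]
\end{thm}

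The exponent of $\cA$, the factor $\cos\theta$ in Theorem \ref{thm1}, and the function $\Theta_n$ cannot be improved.

\begin{thm}\label{thm3}
For each $\theta\in(0,\frac\pi2)$ there are rotationally symmetric, strictly convex $\theta$-capillary hypersurfaces with arbitrarily small $\cA(\wh\Sigma)>0$ and
\[
\delta(\wh\Sigma)\leq C_n\cos\theta\,\cA(\wh\Sigma)^2.
\]
There are also such hypersurfaces with arbitrarily small $d(\Sigma)>0$ and $\delta(\wh\Sigma)\leq C_{n,\theta}\,\Theta_n(d(\Sigma))$.
\end{thm}

The constants $c_n$ come from a compactness argument, and we do not determine how they depend on $n$.

The main tool is a second polarity,
\begin{equation}\label{sharp}
K^\sharp=\{y\in\bbH:\ \ip xy+2\cos\theta\sqrt{x_ny_n}\leq\sin^2\theta\ \text{ for all }x\in K\}.
\end{equation}
This set contains $K^*$, and $|K||K^\sharp|$ is invariant under $G$, whereas $|K||K^*|$ is not. We show that the bound $\delta\geq c_n\cA_G^2$ survives when $K^*$ is replaced by $K^\sharp$. The term $\cos\theta\,\cA^2$ then comes from the gap between the two polars.

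Several ingredients are borrowed. The multiplicative Pr\'ekopa--Leindler inequality was applied to volume products in \cite{FM07,CKLR24,CHI25}, and its combination with Yao--Yao partitions is due to Lehec \cite{Leh09a}. The inclusion $K^*\subset K^\sharp$ is a variant of the concavity inequality used in \cite{CKLR24,CHI25}; related multiplicative costs appear in \cite{KLR26}. Our stability proof follows the general scheme of Bianchi and Egnell \cite{BE91}, and uses the Hopf--Lax formula in the spirit of \cite{BGL01}.

\section{\texorpdfstring{Case $\theta\in(0,\frac\pi2]$: General convex bodies}{Case theta in (0,pi/2]: General convex bodies}}
In this section $c$ and $C$ are positive constants that depend only on $n$.

\subsection{The volume product}
To obtain estimates that are uniform in $\theta$, we divide $x'$ by $\sin\theta$ and $x_n$ by $1-\cos\theta$. Then $\wh{\cC_\theta}$ becomes
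\[
W=\{x\in\bbH:\ |x'|^2+qx_n^2+\kappa x_n\leq1\},\qquad\kappa=\frac{2\cos\theta}{1+\cos\theta},\quad q=1-\kappa.
\]
Note that $\cos\theta\leq\kappa\leq2\cos\theta$. We allow all $\kappa\in[0,1]$, the paraboloid $\kappa=1$ being the limit $\theta\to0$. Put
\begin{gather*}
R(t)=r(t)^2=1-\kappa t-qt^2=(1-t)(1+qt),\\
w(t)=R(t)-\tfrac t2R'(t)=1-\tfrac{\kappa t}2\in[\tfrac12,1].
\end{gather*}
The curved part $M$ of $\partial W$ consists of the points $m=(r(t)\omega,t)$ with $t\in[0,1]$ and $\omega\in\bbS^{n-2}$. The outer normal with $\ip m{N(m)}=1$ is
\[
N(m)=\frac{(m',\,qt+\kappa/2)}{w(t)}.
\]
In the new coordinates the two polars are
\begin{align*}
K^*&=\{\lambda m:\ m\in M,\ \lambda\geq0,\ \lambda h_K(N(m))\leq1\},\\
K^\sharp&=\{y\in\bbH:\ B(x,y)\leq1\text{ for all }x\in K\},
\end{align*}
where
\[
B(x,y)=\ip{x'}{y'}+qx_ny_n+\kappa\sqrt{x_ny_n}=\ip{\hat x}{\hat y},\qquad\hat x:=(x',\sqrt q\,x_n,\sqrt{\kappa x_n}).
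\]
The quantities $\delta,\cA,\cA_G,d$ are unaffected by the rescaling. Define
\[
\delta^\sharp(K)=1-|W|^{-2}|K|\inf_{z\in\partial\bbH}|(K-z)^\sharp|.
\]
Since $(TK)^\sharp=T^{-\top}K^\sharp$ for $T\in G$, this deficit is invariant under $G$ and under horizontal translations.

The normalized cone measure of $W$ on $M$ is
\[
d\mu=d\nu(t)\,d\omega,\qquad d\nu=Z^{-1}wr^{n-3}\,dt,
\]
where $d\omega$ is the uniform probability measure on $\bbS^{n-2}$ and $Z$ normalizes $\nu$. For a function $f$ on $M$ we write
\[
W_f=\{\lambda m:\ m\in M,\ 0\leq\lambda\leq e^{f(m)}\},\qquad\text{so that}\quad|W_f|=|W|\int e^{nf}d\mu.
\]
Unless stated otherwise, norms are taken with respect to $\mu$.

We identify $M$ with the closed unit ball $\bbD\subset\R^{n-1}$ through $p=\sqrt{1-t}\,\omega$, that is, $m=(\sqrt{1+qt}\,p,t)$ with $t=1-|p|^2$. The density of $\mu$ on $\bbD$ is proportional to $w(1+qt)^{(n-3)/2}$. It is a smooth positive function of $(\kappa,p)\in[0,1]\times\bbD$.

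\begin{lemma}\label{incl}
We have $K^*\subset K^\sharp$, and hence $\delta(K)\geq\delta^\sharp(K)$.
\end{lemma}
\begin{proof}
Let $y=\lambda m\in K^*$ and $x\in K$. The inequality $\lambda\ip x{N(m)}\leq1$ reads
\[
\ip{x'}{y'}+qx_ny_n+\frac\kappa2(\lambda x_n+t)\leq1,
\]
and $\lambda x_n+t\geq2\sqrt{\lambda tx_n}=2\sqrt{x_ny_n}$.
\end{proof}

We need two known results. For $x,y$ in $O=[0,\infty)^n$, let $\sqrt{xy}$ denote the coordinatewise geometric mean. The first result is the Pr\'ekopa--Leindler inequality in logarithmic coordinates \cite[Lem. 8]{Leh09a}, with the equality case given by Dubuc \cite{Dub77}.

\begin{theorem}[Multiplicative Pr\'ekopa--Leindler inequality]
Let $X,Y,U\subset O$ be Borel sets such that $\sqrt{xy}\in U$ for all $x\in X$, $y\in Y$. Then $|X||Y|\leq|U|^2$. If equality holds and $0<|U|<\infty$, then up to a null set $X$ is the image of $U$ under a positive diagonal matrix.
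\end{theorem}

\begin{theorem}[{Yao--Yao partitions; \cite{YY85,Leh09b}, \cite[Cor. 5, Thm. 7]{Leh09a}}]
Let a finite Borel measure on $\R^k$ vanish on affine hyperplanes. Then there are $z\in\R^k$ and invertible matrices $S_1,\dots,S_{2^k}$ with the following properties. The cones $\Gamma_i=S_i[0,\infty)^k$ cover $\R^k$ and have disjoint interiors, the same holds for the dual cones $\Gamma_i^*=S_i^{-\top}[0,\infty)^k$, and all the sets $z+\Gamma_i$ have equal measure.
\end{theorem}

\begin{prop}\label{BS}
For every convex body $K\subset\bbH$ there is a point $z$ in the interior of the projection of $K$ to $\R^{n-1}$ such that
\[
|K|\,|(K-z)^\sharp|\leq|W|^2.
\]
If equality holds at this point, then $K=TW+z$ for some $T\in G$. In particular, $\delta(K)\geq\delta^\sharp(K)\geq0$.
\end{prop}
\begin{proof}
Put $k=n-1$. Take a Yao--Yao partition for the image of the Lebesgue measure on $K$ under $x\mapsto x'$, and translate so that $z=0$. Let
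\[
K_i=K\cap(\Gamma_i\times[0,\infty)),\qquad L_i=K^\sharp\cap(\Gamma_i^*\times[0,\infty)),
\]
so that $|K_i|=2^{-k}|K|$. If the origin were not interior to the projection, some horizontal $v\neq0$ would satisfy $\ip vx\leq0$ on $K$. Choosing $i$ with $v\in\Gamma_i^*$, we would get $K_i\subset v^\perp$, which is impossible.

Set $T_i=\diag(S_i,1)$. The sets $T_i^{-1}K_i$ and $T_i^\top L_i$ lie in $O$. For $x$ in the first and $y$ in the second we have $B(x,y)\leq1$, which says precisely that $\sqrt{xy}\in W$. Therefore
\begin{equation}\label{cone}
|K_i||L_i|\leq|W\cap O|^2=4^{-k}|W|^2.
\end{equation}
Summing over $i$ gives $|K||K^\sharp|\leq|W|^2$.

Suppose that equality holds. Then it holds in \eqref{cone} for each $i$. After rescaling the columns of $S_i$, we get $K_i=\diag(S_i,\tau_i)(W\cap O)$ up to a null set, and hence exactly, because both sides are convex bodies. All the $K_i$ meet the vertical axis in the same segment, so $\tau_i=\tau$ does not depend on $i$. Thus, with $\bbD_+=\bbD\cap[0,\infty)^k$,
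\[
K=\{(x',\tau t):\ 0\leq t\leq1,\ x'\in r(t)\Omega\},\qquad\Omega=\bigcup_iS_i\bbD_+.
\]
The set $\Omega$ is convex, being the projection of $K$. Since the $K_i$ have equal volumes, $|\det S_i|=J:=|\Omega|/|\bbD|$ for all $i$.

Let $\phi$ be half the square of the gauge of $\Omega$. In the interior of $\Gamma_i$ we have $D\phi(x)=S_i^{-\top}S_i^{-1}x$. As $D\phi$ sends $\Omega$ into $\Omega^\circ$, we obtain $S_i^{-\top}\bbD_+\subset\Omega^\circ\cap\Gamma_i^*$. The opposite inclusion follows from $S_i\bbD_+\subset\Omega$. Hence, up to null sets, $D\phi$ is a bijection from $\Omega$ to $\Omega^\circ$ with constant Jacobian $J^{-2}$. Consequently,
\[
|\Omega||\Omega^\circ|=|\bbD|^2,\qquad\int_{\Omega^\circ}y\,dy=J^{-2}\int_\Omega D\phi\,dx=0,
\]
where the last integral vanishes because $\phi$ is constant on $\partial\Omega$. By the equality case of the classical Blaschke--Santal\'o inequality, $\Omega^\circ$ is an ellipsoid centered at the origin. So is $\Omega$, and therefore $K=TW$ with $T\in G$.
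\end{proof}

\subsection{Linearization}
On $M\cap\{0<t<1\}$, the form $B$ gives rise to the Riemannian metric
\[
\mathbf g=\frac{|d\hat m|^2}w=\frac{a\,dt^2+R\,g_{\bbS^{n-2}}}w,\qquad a=(r')^2+q+\frac\kappa{4t}=\frac{\kappa+4qt-\kappa qt^2}{4tR}.
\]
With $\varphi=R/w$, the corresponding energy is
\[
\cE(F)=\int|dF|_{\mathbf g}^2\,d\mu=\int\Big(\frac wa(\partial_tF)^2+\frac{|\nabla_\omega F|^2}\varphi\Big)d\mu.
\]
For $n=2$ we have $\omega=\pm1$, and the angular term is absent. Direct differentiation gives
\begin{equation}\label{ids}
\varphi'=-\frac{2tRa}{w^2}<0,\qquad(tr^{n-1})'=nwr^{n-3}\Big(\varphi-\frac{n-1}n\Big).
\end{equation}
In particular, $\bar\varphi:=\int\varphi\,d\nu=\frac{n-1}n$.

\begin{lemma}\label{gap}
Let $F\in L^2(\bbD)\cap H^1_{\mathrm{loc}}(\operatorname{int}\bbD)$ satisfy $\int F\omega\,d\mu=0$. Then
\[
2n\Var_\mu F\leq\cE(F).
\]
If equality holds and, in addition, $\int F\,d\mu=0$ and $\int F\,m'\otimes m'\,d\mu=0$, then $F=0$.
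\end{lemma}
\begin{proof}
We may assume $\cE(F)<\infty$. We begin with a standard one-dimensional argument (cf. \cite{Cac82}). If $\psi\in L^2(\nu)$ is locally absolutely continuous, the Cauchy--Schwarz inequality, Fubini's theorem and \eqref{ids} give
\begin{align*}
\Var_\nu\psi&=\iint_{s<t}(\psi(t)-\psi(s))^2\,d\nu(s)\,d\nu(t)\\
&\leq\iint_{s<t}(\varphi(s)-\varphi(t))\Big(\int_s^t\frac{(\psi')^2}{|\varphi'|}\Big)d\nu(s)\,d\nu(t)\\
&=\int_0^1\frac{\psi'(t)^2}{|\varphi'(t)|}\Big(\int_0^t(\varphi-\bar\varphi)\,d\nu\Big)dt=\frac1{2n}\int\frac wa(\psi')^2\,d\nu.
\end{align*}
Equality forces $\psi$ to be an affine function of $\varphi$.

Next let $\bar F(\omega)=\int F\,d\nu$. It is orthogonal to linear functions, and hence is constant if $n=2$. If $n\geq3$, the spherical harmonics of degree two on $\bbS^{n-2}$ have eigenvalue $2(n-1)$, so
\begin{equation}\label{ang}
2n\Var\bar F\leq\frac1{\bar\varphi}\int|\nabla\bar F|^2\,d\omega\leq\int\frac{|\nabla_\omega F|^2}\varphi\,d\mu.
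\end{equation}
The second step is again Cauchy--Schwarz. The inequality of the lemma follows from $\Var_\mu F=\int\Var_\nu F(\cdot,\omega)\,d\omega+\Var\bar F$.

In the case of equality, $F=\alpha(\omega)+\beta(\omega)\varphi(t)$. Let $n\geq3$. Equality in the second step of \eqref{ang} means that $\nabla_\omega F/\varphi$ does not depend on $t$, so $\alpha$ is constant. Equality in the first step then shows that $\beta(\omega)=\ip{Q\omega}\omega$ for a symmetric matrix $Q$. For $n=2$, the function $F$ is continuous at $p=0$, where $\varphi=0$. So $\alpha$ is constant, and $\beta$ is constant because $\bar F$ is.

Write $Q=Q_0+\beta_0I$ with $\operatorname{tr}Q_0=0$. Integrating $F$ against $\ip{Q_0m'}{m'}=R\ip{Q_0\omega}\omega$ gives $Q_0=0$. Since $\int F\,d\mu=0$, we have $F=\beta_0(\varphi-\bar\varphi)$. Finally, $\int FR\,d\mu=0$. The strictly decreasing functions $\varphi$ and $R$ have positive covariance, so $\beta_0=0$.
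\end{proof}

\begin{remark}
Deleting the term $\kappa/(4t)$ from $a$ turns $\mathbf g$ into the centro-affine metric of the cap and increases $\cE$. Thus Lemma \ref{gap} strengthens \cite[Thm. 1.2]{CHI25} and extends it beyond unconditional functions.
\end{remark}

To pass from convex bodies to Lemma \ref{gap}, we use the following substitute for a gradient estimate.

\begin{lemma}\label{HL}
Let $X=\bbS^n$ or $X=\bbD$, with its usual measure. Let $f$ be continuous and $g$ be bounded and measurable on $X$, and suppose that $f(x)-g(y)\leq\Lambda|x-y|^2$ for all $x,y\in X$ and some $\Lambda>0$. Then there is a Lipschitz function $u$ on $X$ such that
\[
f(x)-4\Lambda|x-y|^2\leq u(y)\leq g(x)+2\Lambda|x-y|^2\quad\text{for all }x,y\in X,
\]
and $\int_X|\nabla u|^2\leq16\Lambda\int_X(g-f)$. In particular, $f\leq u\leq g$.
\end{lemma}
\begin{proof}
For $s\in[\frac1{4\Lambda},\frac1{2\Lambda}]$ let $u_s(y)=\max_{v\in X}(f(v)-|v-y|^2/s)$. The lower bound for $u_s$ is immediate. The upper bound follows from
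\[
f(v)-2\Lambda|v-y|^2\leq g(x)+\Lambda|v-x|^2-2\Lambda|v-y|^2\leq g(x)+2\Lambda|x-y|^2.
\]
The function $(s,y)\mapsto u_s(y)$ is Lipschitz. At an interior point of differentiability, with maximizer $v$, we have $\partial_su_s=|v-y|^2/s^2$ and $|\nabla u_s|\leq2|v-y|/s$. Hence $|\nabla u_s|^2\leq4\partial_su_s$ almost everywhere. Integrating in $(s,y)$ and using $f\leq u_s\leq g$, we find an $s$ for which $u=u_s$ has the required energy bound.
\end{proof}

\subsection{Stability}
Call $K\subset\bbH$ \emph{solid} if $(x',s)\in K$ whenever $x\in K$ and $0\leq s\leq x_n$. The union of a solid convex body and its mirror image in $\partial\bbH$ is convex.

\begin{prop}\label{aff}
There is $\delta_n>0$ such that, for every $\kappa\in[0,1]$, every solid convex body $K$ with $\delta^\sharp(K)\leq\delta_n$ can be written as $K=TW_f+z$, where $T\in G$, $z\in\partial\bbH$, and
\[
|W_f|=|W|,\qquad\|f\|_\infty\leq1,\qquad\|f\|_2^2\leq C\delta^\sharp(K).
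\]
\end{prop}
\begin{proof}
Suppose not. Then there are $\kappa_j\in[0,1]$ and solid convex bodies $K_j$, with $\delta_j^\sharp:=\delta^\sharp(K_j)\leq1/j$, for which the conclusion fails with $C=j$. We pass to subsequences freely and assume $\kappa_j\to\kappa$. The objects $W^j,\mu_j$ belong to $\kappa_j$, and $W,\mu,\mathbf g,\cE$ belong to $\kappa$. The polar of $K_j$ is always taken with the parameter $\kappa_j$.

\smallskip
\emph{Step 1: Normalization.} By John's theorem and the invariance of $\delta^\sharp$, we may assume that $K_j$ has height $1$ and that its projection lies between $\bbD$ and $n\bbD$. Then $|K_j|\geq|\bbD|/n$, and $K_j$ converges to a convex body $K_\infty$. Let $z$ be the point given by Proposition \ref{BS} for $K_\infty$.

For large $j$, the body $K_j-z$ contains a fixed horizontal ball about the origin and a point of height $1$. Therefore the sets $(K_j-z)^\sharp$ are uniformly bounded. A point that lies in infinitely many of them lies in $(K_\infty-z)^\sharp$. By Fatou's lemma,
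\[
|K_\infty||(K_\infty-z)^\sharp|\geq\limsup_j|K_j||(K_j-z)^\sharp|\geq|W|^2.
\]
Thus $K_\infty=TW+z$, and after a fixed affine map we have $K_j\to W$.

We make three further adjustments. A horizontal linear map makes the covariance matrix of $x'$ under the uniform distribution on $K_j$ equal to that for $W^j$. A vertical dilation gives $|K_j|=|W^j|$. A horizontal translation moves a minimizer of $z\mapsto\int_{K_j}|x'-z|\,dx$ to the origin, so that $\int_{K_j}x'/|x'|\,dx=0$. No adjustment affects the conditions already achieved, and all three maps tend to the identity. For the last one, this is because the corresponding convex function for $W$ has $0$ as its only minimizer.

Now $K_j=W^j_{f_j}$ with $f_j$ continuous. Reflecting in $\partial\bbH$, we see that $\eta_j:=\|f_j\|_\infty\to0$. Put $\eps_j=\|f_j\|_{L^2(\mu_j)}$. By the choice of $K_j$ we have $\eps_j^2>j\delta_j^\sharp$ for large $j$, so $\eps_j>0$ and $\delta_j^\sharp=o(\eps_j^2)$.

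\smallskip
\emph{Step 2: The polar.} Define $g_j$ by $e^{-g_j(m)}=\max\{\lambda:\lambda m\in K_j^\sharp\}$. Since $K_j\subset e^{\eta_j}W^j$, the Cauchy--Schwarz inequality for $B$ gives $e^{-\eta_j}W^j\subset K_j^\sharp$. Also, $B(e^{f_j(m)}m,\lambda m)\leq1$ forces $\lambda\leq e^{-f_j(m)}$. Hence
\[
-\eta_j\leq f_j\leq g_j\leq\eta_j.
\]
Take two points $m_1,m_2$ with heights $t_1,t_2$, and put $v=f_j(m_1)-g_j(m_2)$ and $\varrho=|\hat m_1-\hat m_2|$. The inequality $B(e^{f_j(m_1)}m_1,e^{-g_j(m_2)}m_2)\leq1$ reads
\[
e^v\Big(1-\frac{\varrho^2}2-\kappa_j\sqrt{t_1t_2}\Big)+e^{v/2}\kappa_j\sqrt{t_1t_2}\leq1.
\]
As $|v|\leq2\eta_j$ and $\varrho\leq2$, it follows that
\begin{equation}\label{cost}
v\Big(1-\frac{\kappa_j}2\sqrt{t_1t_2}-\frac{\varrho^2}2+O(\eta_j)\Big)\leq\frac{\varrho^2}2.
\end{equation}
For large $j$ this implies $v\leq2\varrho^2$. Indeed, the bracket is at least $\frac14$ if $\varrho\leq\frac12$, and otherwise we use $v\leq2\eta_j$.

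Let $I_j=\int(g_j-f_j)\,d\mu_j$. We have $\int e^{nf_j}d\mu_j=1$, and $\int e^{-ng_j}d\mu_j\geq1-\delta_j^\sharp$ because $K_j^\sharp\subset W^j_{-g_j}$. Adding these relations and expanding the exponentials, we obtain
\[
nI_j\leq\delta_j^\sharp+\frac{n^2}2(1+o(1))\big(\eps_j^2+\|g_j\|_2^2\big).
\]
Moreover, $\|g_j-f_j\|_2^2\leq2\eta_jI_j$. Together these estimates give first $I_j=O(\eps_j^2)$, and then
\begin{equation}\label{upper}
\|g_j-f_j\|_2=o(\eps_j),\qquad\limsup_j\frac{I_j}{\eps_j^2}\leq n.
\end{equation}

\smallskip
\emph{Step 3: Compactness.} Regard $\bbS^n$ as a subset of $\R^{n-1}\times\R^2$, and let $\pi:\bbS^n\to\bbD$ be the projection $(p,\zeta)\mapsto p$. It sends the spherical measure to a multiple of the Lebesgue measure. Since $\sqrt t\circ\pi=|\zeta|$, the map $\hat m\circ\pi$ is Lipschitz, uniformly in $j$. By Step 2, Lemma \ref{HL} applies to $f_j\circ\pi$ and $g_j\circ\pi$ with a fixed $\Lambda$.

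By \eqref{upper}, the resulting functions $u_j$ satisfy $\|u_j\|_{H^1(\bbS^n)}=O(\eps_j)$ and $\|u_j-f_j\circ\pi\|_{L^2(\bbS^n)}=o(\eps_j)$. Rellich's theorem shows that $f_j/\eps_j$ and $g_j/\eps_j$ converge in $L^2(\bbD)$ to a common limit $F$ with $F\circ\pi\in H^1(\bbS^n)$. In particular, $F\in H^1_{\mathrm{loc}}(\operatorname{int}\bbD)$ and $\int F^2d\mu=1$.

In polar coordinates, the normalizations of Step 1 become
\begin{gather*}
\int e^{nf_j}d\mu_j=1,\qquad\int e^{nf_j}\omega\,d\mu_j=0,\\
\int(e^{(n+2)f_j}-1)\,m'\otimes m'\,d\mu_j=O(\eps_j^2).
\end{gather*}
For the last relation, note that the horizontal part of the centroid of $K_j$ is $O(\eps_j)$. Dividing by $\eps_j$ and passing to the limit, we get
\begin{equation}\label{orth}
\int F\,d\mu=0,\qquad\int F\omega\,d\mu=0,\qquad\int F\,m'\otimes m'\,d\mu=0.
\end{equation}

\smallskip
\emph{Step 4: The energy of the limit.} Let $\xi$ be a smooth vector field on $\bbD$ with compact support in $\{0<t<1\}$, and let $\Phi_j$ be its flow at time $\eps_j$. Applying \eqref{cost} with $m_2=\Phi_j(m_1)$ gives, uniformly on $\bbD$,
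\[
f_j-g_j\circ\Phi_j\leq\frac{\eps_j^2}2\big(|\xi|_{\mathbf g}^2+o(1)\big).
\]
By a change of variables,
\[
\int g_j\circ\Phi_j\,d\mu_j=\int g_j\big(1-\eps_j\dv_{\mu_j}\xi+O(\eps_j^2)\big)d\mu_j.
\]
Therefore
\[
\liminf_j\frac{I_j}{\eps_j^2}\geq\int\Big(F\dv_\mu\xi-\frac12|\xi|_{\mathbf g}^2\Big)d\mu=\int\Big(-dF(\xi)-\frac12|\xi|_{\mathbf g}^2\Big)d\mu.
\]
The supremum of the right-hand side over $\xi$ is $\frac12\cE(F)$. So \eqref{upper} yields $\cE(F)\leq2n=2n\Var_\mu F$. By \eqref{orth} and Lemma \ref{gap}, $F=0$. This contradicts $\int F^2d\mu=1$.
\end{proof}

We now use the gap between $K^*$ and $K^\sharp$ to control the matrix $T$.

\begin{prop}\label{iso}
Let $\kappa\in(0,1]$, and let $K$ be a solid convex body with $\delta(K)\leq c\kappa$, where $c=c(n)$ is sufficiently small. Then, after a dilation and a horizontal translation, $K=W_f$ with
\[
\|f\|_\infty\leq2,\qquad\|f\|_2^2\leq C\delta(K)/\kappa.
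\]
\end{prop}
\begin{proof}
Write $\delta=\delta(K)$. By Lemma \ref{incl} and Proposition \ref{aff}, we may assume that $K=TW_{f_0}$, where $|W_{f_0}|=|W|$, $\|f_0\|_\infty\leq1$ and $\|f_0\|_2^2\leq C\delta$. After dilating $K$ and absorbing an orthogonal factor into $W_{f_0}$, we have $T=\diag(A,1)$ with $A$ symmetric and positive definite.

For $m\in M$, write $T^{-1}m=\gamma\tilde m$ with $\tilde m\in M$ and $\gamma=\gamma(m)>0$. The height of $\tilde m$ is $t/\gamma$, and
\[
\gamma\ip{Tm}{N(\tilde m)}=\frac{|m'|^2+qt^2+\kappa\gamma t/2}{w(t/\gamma)}=1+\frac{\kappa t(\gamma-1)^2}{2\gamma\,w(t/\gamma)}\geq1+\kappa b,
\]
where $b=\min\{1,t(\gamma-1)^2/(2\gamma)\}$. If $\lambda m\in TK^*$, then $\lambda\gamma\tilde m\in K^*$. Testing this against the point $e^{f_0(m)}Tm\in K$ gives $\lambda\leq e^{-f_0(m)}/(1+\kappa b)$. Since $|W||TK^*|=|K||K^*|$, we conclude that
\[
1-\delta\leq\int\frac{e^{-nf_0}}{(1+\kappa b)^n}\,d\mu\leq\int e^{-nf_0}d\mu-c\kappa\int b\,d\mu.
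\]
On the other hand, $\int e^{-nf_0}d\mu=\int(e^{nf_0}+e^{-nf_0})\,d\mu-1\leq1+C\delta$. Hence
\begin{equation}\label{slack}
\kappa\int b\,d\mu\leq C\delta.
\end{equation}

Let $S=A^{-2}-I$. The condition $\tilde m\in M$ is equivalent to
\[
(\gamma-1)(\gamma+1-\kappa t)=R(t)\ip{S\omega}\omega.
\]
Suppose that $t\in[\frac14,\frac12]$, so that $R(t)\geq\frac12$. Then either $|\gamma-1|\geq\frac12$ or $|\gamma-1|\geq\frac15|\ip{S\omega}\omega|$. In both cases $b\geq c\min\{1,\ip{S\omega}\omega^2\}$. The integral $\int\min\{1,\ip{S\omega}\omega^2\}\,d\omega$ has a positive minimum over symmetric matrices of norm one, and $\nu([\frac14,\frac12])\geq c$. It follows that $\int b\,d\mu\geq c\min\{1,\|S\|^2\}$.

Since $\delta/\kappa$ is small, \eqref{slack} now gives $\|A-I\|^2\leq C\delta/\kappa$. The gauge of $W_{f_0}$ is $C$-Lipschitz on $\bbH$, because the union of $W_{f_0}$ and its mirror image is a convex set containing a fixed ball. Hence $K=W_f$ with $|f-f_0|\leq C\|A-I\|\leq1$, and the claim follows.
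\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
The asymmetries are at most $1$, and $0\leq\delta^\sharp\leq\delta$ by Proposition \ref{BS}. It therefore suffices to prove
\begin{equation}\label{two}
\cA_G(K)^2\leq C\delta^\sharp(K),\qquad\kappa\cA(K)^2\leq C\delta(K).
\end{equation}
We may assume that $\delta^\sharp(K)$ is small in the first inequality, and that $\kappa>0$ and $\delta(K)/\kappa$ is small in the second.

Let $K^\downarrow=(K-[0,\infty)E_n)\cap\bbH$, which is a solid convex body. Both $B(x,y)$ and $\ip x{N(m)}$ are non-decreasing in $x_n$. So $K-z$ and $K^\downarrow-z$ have the same polars, and
\[
1-\delta(K)=\frac{|K|}{|K^\downarrow|}\big(1-\delta(K^\downarrow)\big).
\]
Since $\delta(K^\downarrow)\geq0$, we obtain $\delta(K^\downarrow)\leq\delta(K)$ and $|K^\downarrow\setminus K|\leq\delta(K)|K^\downarrow|$. Thus $\cA(K)\leq2\cA(K^\downarrow)+2\delta(K)$. The same reasoning applies to $\delta^\sharp$ and $\cA_G$, so we may assume that $K$ is solid.

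If $\|f\|_\infty\leq2$, then
\[
\frac{|W_f\triangle W|}{|W_f|}\leq C\int|e^{nf}-1|\,d\mu\leq C\|f\|_2.
\]
The two inequalities in \eqref{two} now follow from Propositions \ref{aff} and \ref{iso}, respectively.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Let $K$ be the rescaled body $\wh\Sigma$ and let $\delta=\delta(K)$. The Gauss image of $\Sigma$ is $\bbS_\theta$, so
\begin{equation}\label{wulff}
K=\{x\in\bbH:\ \ip x{N(m)}\leq h_K(N(m))\text{ for all }m\in M\}.
\end{equation}
In particular, $K$ is solid. Since $\Theta_n\leq1$, we may assume that $\delta/\kappa$ is small and that $K=W_f$ is as in Proposition \ref{iso}.

Set $g=\log h_K\circ N$. Then $-2\leq f\leq g\leq2$ and $K^*=W_{-g}$. By \eqref{wulff}, $e^{\min g}W\subset K\subset e^{\max f}W$. Therefore
\[
d(\Sigma)\leq2\eta,\qquad\eta:=\max\{\max f,-\min g\}\leq2,
\]
and we may assume $\eta>0$. From
\[
1-\delta\leq\int e^{nf}d\mu\int e^{-ng}d\mu\leq\int e^{nf}d\mu\int e^{-nf}d\mu-c\int(g-f)\,d\mu
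\]
and $\int e^{nf}d\mu\int e^{-nf}d\mu\leq1+C\|f\|_2^2$, we get $\int(g-f)\,d\mu\leq C\delta/\kappa$.

For $m_1,m_2\in M$ we have
\[
e^{g(m_2)-f(m_1)}\geq\ip{m_1}{N(m_2)}=1-\frac{|m_1'-m_2'|^2+q(t_1-t_2)^2}{2w(t_2)}.
\]
As $f$ and $g$ are bounded by $2$, this gives $f(m_1)-g(m_2)\leq C|p_1-p_2|^2$. Lemma \ref{HL}, now with $X=\bbD$, provides a function $u$ with $\|u\|_{H^1(\bbD)}^2\leq C\delta/\kappa$. By the pointwise bounds in that lemma, $|u|\geq\eta/2$ on the intersection of $\bbD$ with a ball of radius $c\sqrt\eta$ centered in $\bbD$. Hence
\[
\|u\|_{L^s(\bbD)}\geq c\,\eta^{1+\frac{n-1}{2s}}\qquad(2\leq s\leq\infty).
\]
For $n=2$ we apply the Sobolev inequality with $s=\infty$, and for $n\geq4$ with $s=\frac{2(n-1)}{n-3}$. For $n=3$ we use $\|u\|_{L^s}\leq C\sqrt s\,\|u\|_{H^1}$ with $s=2+|\log\eta|$. In each case $\Theta_n(\min\{2\eta,1\})\leq C\delta/\kappa$, which proves the theorem.
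\end{proof}

\section{\texorpdfstring{Case $\theta\in(0,\frac\pi2)$: Optimality}{Case theta in (0,pi/2): Optimality}}
We return to the original coordinates and prove Theorem \ref{thm3}. Viewed on $\bbS_\theta$, the measure $\mu$ is $\ell\,d\sigma/\int\ell\,d\sigma$, and the height variable is $t=\frac{u_n-\cos\theta}{1-\cos\theta}$. We write $\bar g$ and $\bar\nabla$ for the round metric and its connection.

Let $F$ be a smooth, rotationally symmetric function on $\bbS_\theta$ with vanishing normal derivative on the boundary. If $\|F\|_{C^2}$ is small, then $\ell(1+F)$ is the support function of a strictly convex capillary hypersurface $\Sigma_F$; see \cite[Prop. 2.6]{MWWX25}. It is even, so the infimum in $\delta(\wh{\Sigma_F})$ is attained at $z=0$. Inclusions between capillary bodies are equivalent to inequalities between their support functions on $\bbS_\theta$. Averaging over $\pm z$, we find
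\begin{equation}\label{dF}
d(\Sigma_F)=\osc\log(1+F).
\end{equation}

\textbf{Example 1:} Take $F=t^2$. The second variation formula of \cite[Sec. 2.2]{CHI25} gives
\[
\delta(\wh{\Sigma_{\eps F}})=\frac n2\eps^2\cQ(\theta)+O(\eps^3),\qquad\cQ(\theta)=\int\ell|\bar\nabla F|^2d\mu-2n\Var_\mu F.
\]
Since $\ell\leq\sin^2\theta$ and $|\bar\nabla F|\leq2\sin\theta/(1-\cos\theta)$, we have $\cQ\leq16$. Furthermore, $\cQ$ is smooth on $(0,\frac\pi2]$, and $\cQ(\frac\pi2)=0$ because $u_n^2-\frac1n$ is a spherical harmonic of degree two. Hence $\cQ(\theta)\leq C_n\cos\theta$ on the whole interval.

The radial function of $\wh{\Sigma_{\eps F}}$ relative to the cap is $1+\eps F+O(\eps^2)$. The function $z\mapsto|\wh{\Sigma_{\eps F}}\cap(\lambda\wh{\cC_\theta}+z)|$ is even and log-concave, so translations do not reduce the asymmetry. Therefore
\[
\cA(\wh{\Sigma_{\eps F}})=n\eps\inf_{\alpha\in\R}\int|t^2-\alpha|\,d\mu+O(\eps^2).
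\]
The infimum is at least $c_n$, since the density of $\mu$ on $\bbD$ is bounded below independently of $\theta$. Letting $\eps\to0$ proves the first assertion of Theorem \ref{thm3}. By \eqref{dF}, it also proves the second one when $n=2$.

\smallskip
\textbf{Example 2:} Let $n\geq3$. Here the constants may depend on $\theta$. Suppose that $F$ is supported in the interior of $\bbS_\theta$ and that $\|F\|_{C^2}$ is small. Put $\psi=\ell F$, and let $U_s$ be the cofactor matrix of $\bar\nabla^2(\ell+s\psi)+(\ell+s\psi)\bar g$. It is divergence free, and it is uniformly bounded for $s\in[0,1]$. Thus
\[
\frac{d^2}{ds^2}|\wh{\Sigma_{sF}}|=\int_{\bbS_\theta}\big(\psi^2\operatorname{tr}U_s-U_s(\bar\nabla\psi,\bar\nabla\psi)\big)d\sigma\geq-C\|F\|_{H^1}^2.
\]
It follows that $|\wh{\Sigma_F}|/|\wh{\cC_\theta}|\geq1+n\int F\,d\mu-C\|F\|_{H^1}^2$. The normalized volume of the polar body is $\int(1+F)^{-n}d\mu\geq1-n\int F\,d\mu$. Multiplying these bounds, we obtain
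\begin{equation}\label{H1}
\delta(\wh{\Sigma_F})\leq C\|F\|_{H^1}^2.
\end{equation}

Let $\rho$ be the spherical distance to $E_n$. Fix a smooth cutoff function $\chi$ that equals $1$ near $0$ and vanishes on $[\theta/2,\infty)$, and set
\[
F_\eps=\begin{cases}c\,\eps^2\chi(\rho/\eps)&\text{if }n\geq4,\\ c\,\eps^2\chi(\rho)\log(\eps^2+\rho^2)&\text{if }n=3.\end{cases}
\]
For a small $c>0$, the $C^2$ norm of $F_\eps$ is small uniformly in $\eps\in(0,\frac12)$. If $n\geq4$, then \eqref{dF} shows that $d(\Sigma_{F_\eps})$ is of order $\eps^2$, while $\|F_\eps\|_{H^1}^2\leq C\eps^{n+1}$. If $n=3$, then $d(\Sigma_{F_\eps})$ is of order $\eps^2|\log\eps|$, while $\|F_\eps\|_{H^1}^2\leq C\eps^4|\log\eps|$. In both cases \eqref{H1} gives $\delta(\wh{\Sigma_{F_\eps}})\leq C\Theta_n(d(\Sigma_{F_\eps}))$ for small $\eps$. This completes the proof of Theorem \ref{thm3}.

\end{document}
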